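# A short proof of logarithmic stability for second order perturbations of the polyharmonic operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aroua and Bellassoued proved that the Dirichlet-to-Neumann map of $(-\Delta)^m+AD\cdot D+B\cdot D+q$ determines $A$, $B$ and $q$ with logarithmic stability in dimension $n\ge3$. We give a short self-contained proof, under weaker hypotheses and with explicit exponents. We test the boundary data against exponentials whose frequencies lie slightly off the characteristic cone. This removes the need for transport equations, Hodge decompositions and ray transforms.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. Let $m\ge2$ and $D=-i\nabla$. Consider
$$L=(-\Delta)^m+\sum_{j,k}A_{jk}D_jD_k+B\cdot D+q,$$
with complex coefficients and $A$ symmetric. Put
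$$\gamma u=\big((-\Delta)^ju|_\Gamma\big)_{j=0}^{m-1},\qquad \tilde\gamma u=\big(\partial_\nu(-\Delta)^ju|_\Gamma\big)_{j=0}^{m-1}.$$
We always assume that $0$ is not an eigenvalue of $L$ on $\{u\in H^{2m}(\Omega):\gamma u=0\}$. The problem $Lu=0$, $\gamma u=f$ is then uniquely solvable in $H^{2m}(\Omega)$. The Dirichlet-to-Neumann map $\Lambda f=\tilde\gamma u$ is a bounded operator
$$\Lambda:\ \prod_{j=0}^{m-1}H^{2m-2j-1/2}(\Gamma)\longrightarrow\prod_{j=0}^{m-1}H^{2m-2j-3/2}(\Gamma).$$

Call $L$ *admissible* if
$$\|A\|_{W^{2,\infty}(\Omega)}+\|B\|_{W^{1,\infty}(\Omega)}+\|q\|_{L^\infty(\Omega)}\le M$$
and, when $m=2$, $A(x)$ is a multiple of the identity. Write $\Phi_\mu(\delta)=|\log\delta|^{-\mu}+\delta^{1/2}$, with $\Phi_\mu(0)=0$.

**Theorem 1.** *Let $\beta=1/(6n+24)$. There is $C=C(\Omega,n,m,M)$ such that for all admissible $L_1,L_2$, with $\delta=\|\Lambda_1-\Lambda_2\|$,*
$$\|A_1-A_2\|_{L^\infty(\Omega)}+\|B_1-B_2\|_{L^\infty(\Omega)}\le C\,\Phi_{2\beta^2}(\delta),\tag{1}$$
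$$\|q_1-q_2\|_{H^{-1}(\Omega)}\le C\,\Phi_{2\beta^3}(\delta).\tag{2}$$
*If also $\|q_1-q_2\|_{C^{0,\lambda}(\overline\Omega)}\le M$ for some $0<\lambda\le1$, then*
$$\|q_1-q_2\|_{L^\infty(\Omega)}\le C\,\Phi_{2\lambda\beta^3}(\delta).\tag{3}$$

### Previous results

Uniqueness is due to Krupchyk, Lassas and Uhlmann [KLU] for first order perturbations, and to Bhattacharyya and Ghosh [BG] for second order ones. Bhattacharyya, Krishnan and Sahoo [BKS] treat higher order terms by inverting momentum ray transforms. Brown, Faraco and Gauthier [BFG] prove uniqueness for rough coefficients using a structure theorem for symmetric tensors.

For $m=2$, stability for a potential is due to Choudhury and Krishnan [CK]. Partial data stability results for perturbations of order at most one include [Li, LS, Ma].

The best stability result I know for the present problem is that of Aroua and Bellassoued [AB, Theorems 1.2–1.4]; statements and numbering refer to the arXiv version. They impose the same isotropy condition when $m=2$ and the same bound on $q$. They also assume that:

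- $\Omega$ is simply connected;
- $A\in W^{\min(2m,6),\infty}$ and $B\in W^{4,\infty}$ have compact support in $\Omega$;
- $\|A\|_{H^{\sigma_1}},\|B\|_{H^{\sigma_2}}\le M$, where $\sigma_1>n/2+3$ and $\sigma_2>n/2+1$.

By Sobolev embedding such operators are admissible, with a larger $M$. Their Theorems 1.2 and 1.3 bound the two terms on the left of (1) by $C\Phi_\mu(\delta)^\kappa$ for some $\mu,\kappa\in(0,1)$. Since that left side is bounded, (1) implies these estimates for every $\kappa\in(0,1)$.

Their Theorem 1.4 needs a correction. It is stated for $\|q_1-q_2\|_{L^\infty}$, but its proof estimates $\|q_1-q_2\|_{H^{-1}}$, as in (2). For merely bounded potentials the $L^\infty$ statement is false, as Section 6 shows. Estimate (3) restores it under any Hölder bound.

### What is new

The main contribution is the proof. It also removes the support and topological assumptions, lowers the regularity, and gives explicit exponents depending only on $n$.

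The proof in [AB] uses Carleman estimates and two-term amplitudes solving transport equations. It then applies a trace-free Hodge decomposition to $A$, which requires solving an elliptic system, and two further Hodge decompositions to vector fields. Each piece is estimated separately.

We replace all of this by one observation. Since
$$(-\Delta)^me^{i\zeta\cdot x}=(\zeta\cdot\zeta)^me^{i\zeta\cdot x},$$
moving $\zeta$ a distance $\theta$ off the cone $\zeta\cdot\zeta=0$ adds a relative error of only $O(\theta^m)$ to the exponential solution. With this freedom, difference quotients of step $\theta$ recover every component of the Fourier transforms of the coefficients. They lose $\theta^{-1}$ for $B$ and the trace of $A$. They lose $\theta^{-2}$ for the trace-free part of $A$, which is present only when $m\ge3$. In each case the gain exceeds the loss.

The framework is classical: exponential solutions [SU], Alessandrini's integral identity and logarithmic choice of parameter [Al], and Hähner's Fourier series inverse [H]. A Neumann series around an iterated inverse of the Laplacian is also used in [BFG]. As in [BG, AB], we polarize with conjugate null vectors and recover the anisotropic part first. As in [AB], we change the large parameter between steps.

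The proof of Theorem 1 uses only Green's formula, the trace theorem and elementary Fourier analysis.

**Notation.** Constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega,n,m,M$. So does the threshold $\tau_0\ge1$, which we enlarge as needed. The dot product on $\mathbb C^n$ is bilinear, $E_\zeta(x)=e^{i\zeta\cdot x}$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Coefficients are extended by zero, and $\hat f(\xi)=\int_\Omega fe^{-i\xi\cdot x}dx$. Fix $R$ with $\Omega\subset\{|x|<R\}$.

## 2. Exponential solutions near the characteristic cone

For $\eta\in\mathbb R^n$ with $\tau=|\eta|\ge1$, define
$$\|f\|_\eta=\|e^{\eta\cdot x}f\|_{L^2(\Omega)},\qquad [w]_\eta=\tau^{-1}\|\Delta w\|_\eta+\sum_{|\alpha|\le2m}\tau^{-|\alpha|}\|D^\alpha w\|_\eta .$$
Given an operator $W=\sum A_{jk}D_jD_k+B\cdot D+q$ with bounded coefficients, write $A=S+aI$ with $\operatorname{tr}S=0$. Directly from the definitions,
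$$\|Ww\|_\eta\lesssim N_\tau(W)\,[w]_\eta,\qquad N_\tau(W):=\tau^2\|S\|_\infty+\tau\big(\|a\|_\infty+\|B\|_\infty\big)+\|q\|_\infty.\tag{4}$$

The transpose of an admissible $L$ is
$$L^tv=(-\Delta)^mv+\sum D_jD_k(A_{jk}v)-D\cdot(Bv)+qv .$$
It has the same second order coefficient as $L$, and its lower order coefficients are $O(1)$. So if $P=(-\Delta)^m+W$ is $L$ or $L^t$, then
$$N_\tau(W)\lesssim\tau^{m-1}.\tag{5}$$
Here we used that $S=0$ when $m=2$.

**Lemma 2.** *Let $P$ be an admissible operator or its transpose. Let $\zeta\in\mathbb C^n$, $\eta=\operatorname{Im}\zeta$, $\tau=|\eta|\ge\tau_0$ and $0\le t\le1$. Suppose that*
$$|\zeta|\le4\tau,\qquad|\zeta\cdot\zeta|\le8t\tau.\tag{6}$$
*Then $Pu=0$ has a solution $u\in H^{2m}(\Omega)$ with*
$$[u-E_\zeta]_\eta\lesssim t^m+\tau^{-1},\qquad [u]_\eta+[E_\zeta]_\eta\lesssim1 .$$

*Proof.* Take orthonormal coordinates with $\eta=\tau e_1$. This changes $[\,\cdot\,]_\eta$ by at most a constant factor. Let $K=(-R,R)^n\supset\Omega$. The functions $E_z$ with
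$$z\in\tfrac\pi R\big(\mathbb Z^n+\tfrac12e_1\big)+i\eta$$
form an orthogonal basis of $L^2(K,e^{2\eta\cdot x}dx)$. For these $z$,
$$|z\cdot z|\ge|\operatorname{Im}(z\cdot z)|\ge\frac{\pi\tau}R,\qquad \tau^2\le|z|^2=\operatorname{Re}(z\cdot z)+2\tau^2\lesssim\tau|z\cdot z| .$$
Hence, for $|\alpha|\le2m$,
$$\frac{|z^\alpha|}{|z\cdot z|^m}\lesssim\tau^m|z|^{|\alpha|-2m}\le\tau^{|\alpha|-m},\qquad \frac{|z\cdot z|}{|z\cdot z|^m}\lesssim\tau^{1-m}.$$

Given $f\in L^2(\Omega)$, extend it by zero to $K$ and expand $f=\sum c_zE_z$. Let $Gf$ be the restriction of $\sum c_z(z\cdot z)^{-m}E_z$ to $\Omega$. By Parseval's identity, $Gf\in H^{2m}(\Omega)$ and
$$(-\Delta)^mGf=f,\qquad[Gf]_\eta\lesssim\tau^{-m}\|f\|_\eta .$$
By (4) and (5), $\|WGf\|_\eta\lesssim\tau^{-1}\|f\|_\eta$. So for large $\tau_0$, the operator $PG=I+WG$ has an inverse of norm at most $2$ with respect to $\|\cdot\|_\eta$.

Finally, (6) gives $[E_\zeta]_\eta\lesssim1$. Therefore
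$$\|PE_\zeta\|_\eta=\|(\zeta\cdot\zeta)^mE_\zeta+WE_\zeta\|_\eta\lesssim(t\tau)^m+\tau^{m-1}.$$
The function $u=E_\zeta-G(I+WG)^{-1}PE_\zeta$ has the required properties. ∎

## 3. The basic inequality

From now on $Q=L_2-L_1$, and $A=S+aI$, $B$, $q$ denote the coefficients of $Q$.

**Lemma 3.** *If $u,v\in H^{2m}(\Omega)$ satisfy $L_2u=0$ and $L_1^tv=0$, then*
$$\Big|\int_\Omega(Qu)v\,dx\Big|\lesssim\delta\,\|u\|_{H^{2m}}\|v\|_{H^{2m}} .$$

*Proof.* Solve $L_1u_1=0$, $\gamma u_1=\gamma u$, and put $w=u_1-u$. Then
$$L_1w=Qu,\qquad\gamma w=0,\qquad\tilde\gamma w=(\Lambda_1-\Lambda_2)\gamma u.$$
On $\Gamma$ we have $\nabla w=\nu\,\partial_\nu w$. Green's formula thus gives
$$\int_\Omega(Qu)v=-\sum_{j=0}^{m-1}\int_\Gamma\big(\partial_\nu(-\Delta)^jw\big)\,(-\Delta)^{m-1-j}v-\int_\Gamma(A_1\nu\cdot\nu)(\partial_\nu w)\,v .$$
Each term pairs a component of $\tilde\gamma w$ with a component of $\gamma v$. Apply Cauchy–Schwarz in $L^2(\Gamma)$ and the trace theorem. ∎

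For $\xi\in\mathbb R^n$ and $0<\theta\le1$, consider the null vectors almost orthogonal to $\xi$:
$$Z(\xi,\theta)=\{\rho\in\mathbb C^n:\ \operatorname{Re}\rho,\ \operatorname{Im}\rho\text{ are orthonormal},\ \ |\rho\cdot\xi|\le\theta|\xi|\}.$$

**Proposition 4.** *Suppose that $\tau\ge\tau_0$ and $\delta\le e^{-3R\tau}$. Put $\theta=\tau^{-1/3}$, and let $\xi\in\mathbb R^n$ satisfy $t:=\theta\langle\xi\rangle\le1$. Let*
$$\zeta=\tau\rho+s\operatorname{Re}\rho,\qquad\rho\in Z(\xi,\theta),\quad s\in\{0,\theta\}.$$
*Then*
$$\big|\hat S(\xi)\zeta\cdot\zeta+(2\tau s+s^2)\hat a(\xi)+\hat B(\xi)\cdot\zeta+\hat q(\xi)\big|\lesssim t^{\min(m,3)}\big(1+N_\tau(Q)\big).\tag{7}$$

*Proof.* Put $\zeta'=-\zeta-\xi$ and $\eta=\operatorname{Im}\zeta=-\operatorname{Im}\zeta'$, so that $|\eta|=\tau$. Since $|\xi|\le\theta^{-1}\le\tau$, we have $|\zeta|,|\zeta'|\le4\tau$. Moreover,
$$0\le\zeta\cdot\zeta=2\tau s+s^2\le3t\tau,\qquad|\zeta\cdot\xi|\le2t\tau,\qquad|\xi|^2\le t^2\theta^{-2}\le t\tau .$$
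Thus both $\zeta$ and $\zeta'$ satisfy (6).

Let $u$ and $v$ be the solutions given by Lemma 2 for $(L_2,\zeta)$ and $(L_1^t,\zeta')$. The expression inside the absolute value in (7) equals
$$\int_\Omega(QE_\zeta)E_{\zeta'}=\int_\Omega(Qu)v-\int_\Omega\big(Q(u-E_\zeta)\big)v-\int_\Omega(QE_\zeta)(v-E_{\zeta'}).$$
By $|\int fg|\le\|f\|_\eta\|g\|_{-\eta}$, (4) and Lemma 2, the last two integrals are $O\big((t^m+\tau^{-1})N_\tau(Q)\big)$.

Lemma 2 also gives $\|u\|_{H^{2m}},\|v\|_{H^{2m}}\lesssim\tau^{2m}e^{R\tau}$. Hence, by Lemma 3,
$$\Big|\int_\Omega (Qu)v\Big|\lesssim\delta\tau^{4m}e^{2R\tau}\le\tau^{4m}e^{-R\tau}\lesssim\tau^{-1}.$$
Since $\tau^{-1}=\theta^3\le t^3$, (7) follows. ∎

## 4. Two elementary lemmas

The first lemma takes the difference quotients. It is the only place in the proof of Theorem 1 that needs $n\ge3$.

**Lemma 5.** *Let $Z=Z(\xi,\theta)$. For every $b\in\mathbb C^n$ and every complex symmetric trace-free matrix $H$,*
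$$\theta|b|\lesssim\sup_{\rho\in Z}|b\cdot\rho|,\qquad\theta^2|H|\lesssim\sup_{\rho\in Z}|H\rho\cdot\rho| .$$

*Proof.* Take orthonormal coordinates with $\xi=|\xi|e_n$. For distinct $j,k<n$, put $\omega=\sqrt{1-\theta^2}\,e_k+\theta e_n$. Then $Z$ contains $e_j\pm ie_k$ and $e_j\pm i\omega$. Let $F$ denote the relevant supremum.

Subtracting the values at the two signs shows that $b_k$ and $b\cdot\omega$ are $O(F)$. Hence also $\theta b_n=O(F)$, which proves the first bound.

Likewise, adding and subtracting shows that
$$H_{jk},\qquad He_j\cdot\omega,\qquad H_{jj}-H_{kk},\qquad H_{jj}-H\omega\cdot\omega$$
are all $O(F)$. The first two give $\theta H_{jn}=O(F)$ for every $j<n$. The last two give
$$H\omega\cdot\omega-H_{kk}=\theta^2(H_{nn}-H_{kk})+2\sqrt{1-\theta^2}\;\theta H_{kn}=O(F).$$
So all off-diagonal entries, and all differences of diagonal entries, are $O(F/\theta^2)$. Since $\operatorname{tr}H=0$, the same holds for the diagonal entries. ∎

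**Lemma 6.** *Let $\tau\ge\tau_0$, $\theta=\tau^{-1/3}$ and $\|f\|_{L^\infty(\Omega)}\lesssim1$. Suppose that $|\hat f(\xi)|\lesssim\theta\langle\xi\rangle^3$ whenever $\theta\langle\xi\rangle\le1$. Then*
$$\|f\|_{H^{-1}(\Omega)}\lesssim\tau^{-2\beta}.$$
*If also $\|f\|_{C^{0,\lambda}(\overline\Omega)}\lesssim1$, then $\|f\|_{L^\infty(\Omega)}\lesssim\tau^{-2\lambda\beta}$.*

*Proof.* Since $|\hat f|\lesssim1$, the assumed bound on $\hat f$ holds for all $\xi$. Put $r=\theta^{1/(n+4)}=\tau^{-2\beta}$. Let $\phi\ge0$ be smooth, supported in the unit ball, with integral $1$. Set $f_r=f*r^{-n}\phi(\cdot/r)$. Then
$$\|f_r\|_\infty\lesssim\theta\int\langle\xi\rangle^3|\hat\phi(r\xi)|\,d\xi\lesssim\theta r^{-n-3}=r .$$
Since $|1-\hat\phi(r\xi)|\le r|\xi|$, we also have $\|f-f_r\|_{H^{-1}(\mathbb R^n)}\lesssim r\|f\|_{L^2}$. This proves the first claim.

Because $\Gamma$ is smooth and $\tau_0$ is large, every $x\in\Omega$ lies in a ball of radius $r$ contained in $\Omega$. If $y$ is its centre, the Hölder bound gives $|f(x)-f_r(y)|\lesssim r^\lambda$. This proves the second claim. ∎

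## 5. Proof of Theorem 1

Let $T_0=\tau_0^{1/\beta^2}$, and suppose that $\delta\le e^{-3RT}$ for some $T\ge T_0$. Then Proposition 4 applies for every $\tau\in[\tau_0,T]$. We use it with $\tau=T$, $T^\beta$ and $T^{\beta^2}$.

In each step $\theta=\tau^{-1/3}$, $\xi$ is any frequency with $t=\theta\langle\xi\rangle\le1$, and $\rho$ ranges over $Z(\xi,\theta)$. Recall that $\tau^{-1}\le t^3$. The Fourier transforms of all the coefficients are $O(1)$, and $S,a,B$ are bounded in $C^{0,1}(\overline\Omega)$.

**Step 1: the trace-free part $S$.** If $m=2$, then $S=0$. If $m\ge3$, take $\tau=T$ and $s=0$. Since $N_\tau(Q)\lesssim\tau^2$, dividing (7) by $\tau^2$ gives
$$|\hat S(\xi)\rho\cdot\rho|\lesssim t^3+\tau^{-1}\lesssim t^3 .$$
By Lemma 5, $|\hat S(\xi)|\lesssim t^3\theta^{-2}=\theta\langle\xi\rangle^3$. Lemma 6 now yields
$$\|S\|_\infty\lesssim T^{-2\beta}.\tag{8}$$

**Step 2: $a$ and $B$.** Take $\tau=T^\beta$. By (8), $\tau^2\|S\|_\infty\lesssim1$, so $\hat S(\xi)\zeta\cdot\zeta=O(1)$ and $N_\tau(Q)\lesssim\tau$. Dividing (7) by $\tau$ gives
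$$|2s\,\hat a(\xi)+\hat B(\xi)\cdot\rho|\lesssim t^2+\tau^{-1}\lesssim t^2,\qquad s\in\{0,\theta\}.$$
The case $s=0$ and Lemma 5 give $|\hat B(\xi)|\lesssim t^2/\theta$. Subtracting the two cases gives $|\hat a(\xi)|\lesssim t^2/\theta$. Since $t^2/\theta=\theta\langle\xi\rangle^2$, Lemma 6 yields
$$\|a\|_\infty+\|B\|_\infty\lesssim T^{-2\beta^2}.\tag{9}$$

**Step 3: $q$.** Take $\tau=T^{\beta^2}$ and $s=0$. By (8) and (9),
$$\tau^2\|S\|_\infty+\tau\big(\|a\|_\infty+\|B\|_\infty\big)\lesssim T^{2\beta^2-2\beta}+T^{-\beta^2}\lesssim\tau^{-1}.$$
Hence $N_\tau(Q)\lesssim1$, and (7) gives $|\hat q(\xi)|\lesssim t^2+\tau^{-1}\lesssim\theta\langle\xi\rangle^3$. Lemma 6 yields
$$\|q\|_{H^{-1}(\Omega)}\lesssim T^{-2\beta^3},\qquad\text{and, under the Hölder bound,}\quad\|q\|_\infty\lesssim T^{-2\lambda\beta^3}.\tag{10}$$

**Conclusion.** If $0<\delta\le e^{-3RT_0}$, take $T=|\log\delta|/(3R)$. Then (8)–(10) give (1)–(3). If $\delta=0$, let $T\to\infty$. If $\delta>e^{-3RT_0}$, then $\delta^{1/2}\gtrsim1$, and (1)–(3) follow from the a priori bounds. ∎

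## 6. No $L^\infty$ stability for merely bounded potentials

This section is not needed for Theorem 1. It justifies the correction to [AB, Theorem 1.4] made in the introduction.

Fix $x_0\in\Omega$ and $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let
$$L_0=(-\Delta)^m,\qquad L_\varepsilon=L_0+q_\varepsilon,\qquad q_\varepsilon(x)=M\chi\big((x-x_0)/\varepsilon\big).$$
With the boundary condition $\gamma w=0$, the operator $L_0$ is the $m$-th power of the Dirichlet Laplacian. Hence $L_\varepsilon\ge L_0\ge c>0$, and $0$ is not an eigenvalue of either operator. Together with elliptic regularity for the Dirichlet Laplacian, this gives, uniformly in $\varepsilon$,
$$\|w\|_{H^{2m}}\lesssim\|L_0w\|_{L^2}\le(1+M/c)\|L_\varepsilon w\|_{L^2}\qquad\text{if }\gamma w=0 .$$

Let $u_0$ and $u_\varepsilon$ be the solutions for $L_0$ and $L_\varepsilon$ with the same boundary data $f$. Then $w=u_\varepsilon-u_0$ satisfies $L_\varepsilon w=-q_\varepsilon u_0$ and $\gamma w=0$. By the Hölder and Sobolev inequalities,
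$$\|w\|_{H^{2m}}\lesssim\|q_\varepsilon\|_{L^n}\|u_0\|_{L^{2n/(n-2)}}\lesssim\varepsilon\|f\| .$$
Thus $\|\Lambda_\varepsilon-\Lambda_0\|\lesssim\varepsilon\to0$, while $\|q_\varepsilon\|_{L^\infty}=M$. So an $L^\infty$ bound on the potentials alone gives no modulus of continuity in the $L^\infty$ norm.
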